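\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\f}{\mathsf f}\newcommand{\g}{\mathsf g}\newcommand{\h}{\mathsf h}
\newcommand{\lt}{\mathsf l}\newcommand{\rt}{\mathsf r}

\begin{document}

\begin{center}{\large\bf When is a local move an unknotting operation?}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract} We prove that no algorithm decides whether a given local move is an unknotting operation. We also determine what local moves can do to hyperbolic and torus knots: an equivalence relation on the non-satellite knots is induced by finitely many local moves if and only if it is recursively enumerable. In particular, smooth concordance and every computable invariant of these knots are characterized by local moves. For finite sets of moves, being an unknotting operation is a $\Pi^0_2$-complete property.

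\smallskip
\noindent{\bf Keywords} local move; unknotting operation; undecidability; Conway sphere

\noindent{\bf MR(2020) Subject Classification} 57K10, 03D35}

\section{Introduction}

A \emph{tangle} is a union of disjoint arcs, called strings, properly embedded in $B^3$. As in \cite{TY}, a \emph{local move} is a pair of tangles $(T,T')$ which have the same endpoints and pair them in the same way. An \emph{occurrence} of $T$ in a knot $K$ is an orientation-preserving embedding $\varphi:B^3\to S^3$ with $K\cap\varphi(B^3)=\varphi(T)$, and the move replaces $\varphi(T)$ by $\varphi(T')$. For a finite set $M$ of local moves, \emph{$M$-equivalence} is the equivalence relation generated by these moves and isotopy. If every knot is $M$-equivalent to the trivial knot $O$, then $M$ is an \emph{unknotting operation}.

Many unknotting operations are known, among them the $\sharp$-move of H. Murakami \cite{Mu}, the $\triangle$-move of H. Murakami and Y. Nakanishi \cite{MN} and the $n$-gon moves of H. Aida \cite{Ai}. A. Shimizu \cite{Sh} showed that region crossing change unknots every knot diagram, and Z. Cheng found the exact criterion for links.

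\begin{theorem}[\cite{Ch}]
A connected link diagram can be turned into a diagram of a trivial link by region crossing changes exactly when every component has even linking number with the rest of the link.
\end{theorem}

Some moves which do not unknot have equally exact descriptions. The pass move characterizes the Arf invariant \cite{Kau}, the doubled-delta move characterizes $S$-equivalence \cite{NS}, and by the theorem of Goussarov and Habiro the $C_k$-moves characterize the Vassiliev invariants of order less than $k$ \cite{Ha}. Other moves have proved much harder. The 3-move conjecture was refuted only in 2002 \cite{DP}. Nakanishi's 4-move conjecture of 1979 has been verified up to 14 crossings \cite{Ue} and is still open.

These results treat one move, or one family of moves, at a time. Behind them lie two general questions. Is there a criterion which tells whether a local move is an unknotting operation? And which classifications of knots can be described by local moves? Our answer to the first is that no effective criterion exists.

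\begin{theorem}\label{single}
There is no algorithm which decides whether a given local move $(T,T')$ is an unknotting operation, even if $T$ and $T'$ are required to have $18$ strings.
\end{theorem}

The main theorem answers the second question for the \emph{non-satellite} knots, that is, the hyperbolic knots, the torus knots and $O$. A relation between knots is \emph{recursively enumerable} if some algorithm lists all pairs of diagrams of related knots.

\begin{theorem}\label{main}
An equivalence relation on the non-satellite knots is the restriction of $M$-equivalence, for some finite set $M$ of local moves, if and only if it is recursively enumerable. The set $M$ can be computed from an enumerating algorithm, and each of its moves has at most $10$ strings.
\end{theorem}

Some restriction on the knots is needed, since a move which unknots $K$ also removes a connected summand $K$. The same construction gives the exact complexity of the first question for finite sets of moves.

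\begin{theorem}\label{pi2}
The problem of deciding whether a finite set of local moves is an unknotting operation is $\Pi^0_2$-complete.
\end{theorem}

The tangles in our moves are not all trivial, unlike those of the classical moves above. We do not know whether Theorem \ref{single} holds for pairs of trivial tangles, and our results do not decide the 4-move conjecture.

Theorems \ref{single} and \ref{main} are modelled on the Adian--Rabin theorem \cite{Ra} and on Higman's embedding theorem \cite{Hi}. We use the standard simulation of Turing machines by Wang tiles \cite{Ro}, and the argument of Newman's lemma \cite{Ne}, whose use in 3-manifold topology is developed in \cite{HM}. Computation by colorings of tangles, which is a different matter, was studied in \cite{CM}. The topological difficulty here is that a move may be applied in any ball after any isotopy. It may therefore be applied inside the very tangles which are meant to store the data.

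In Section 2 we review the characteristic splitting of a knot and use it to locate certain tangles canonically. Theorem \ref{single} is proved in Section 3. In Section 4 we construct the moves for Theorems \ref{main} and \ref{pi2}, and in Section 5 we prove these theorems. Section 6 gives some consequences for knot invariants.

\section{Markers of a knot}

Knots are unoriented, and homeomorphisms preserve the orientation of the ambient space. We regard a knot or a tangle as an orbifold with cone angle $\pi$ along the strings; see \cite{BMP} for the following standard facts. The orbifold of a nontrivial knot is irreducible if and only if the knot is prime. A \emph{Conway sphere}, that is, a sphere meeting the knot in four points, is incompressible in the orbifold if and only if it is incompressible in the knot complement. Gluing orbifolds along incompressible boundary components keeps these surfaces incompressible, and the result is irreducible if and only if all the parts are.

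We use the theorem of Bonahon and Siebenmann in the following form.

\begin{theorem}[\cite{BS}]\label{BS}
In the orbifold of a prime knot, every finite family of disjoint incompressible tori and Conway spheres can be enlarged to a finite family which cuts the orbifold into Seifert fibered pieces and atoroidal pieces. Up to isotopy, the collection of those pieces which are not Seifert fibered is independent of all choices.
\end{theorem}

We call a 2-string tangle \emph{rigid} if it satisfies two conditions.
\begin{itemize}
\item[(i)] Its orbifold is a finite-volume hyperbolic orbifold $H$, or is obtained from such an $H$ by gluing the exterior of a nontrivial knot to a boundary torus. In both cases $H$ contains the strings.
\item[(ii)] Every self-homeomorphism of the tangle fixes the four endpoints, and its restriction to the boundary is isotopic to the identity relative to them.
\end{itemize}

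Fix a finite set $\mathcal Q$ of pairwise non-homeomorphic rigid tangles. A \emph{marker} of a prime knot $P$ is an occurrence of a member of $\mathcal Q$ whose boundary sphere is incompressible. By (ii), the ball of a marker determines the parametrization of its boundary up to isotopy. Hence it makes sense to \emph{substitute} another 2-string tangle for the content of this ball.

\begin{proposition}\label{markers}
Every family of disjoint markers of a prime knot $P$ extends to a maximal one. The maximal family is finite and unique up to isotopy of $(S^3,P)$. If members of $\mathcal Q$ with the same pairings of endpoints are substituted in some of its balls, then the new knot is prime and the same balls form a maximal family.
\end{proposition}

\begin{proof}
The hyperbolic parts $H$ of disjoint markers are among the canonical pieces of Theorem \ref{BS}. Such a piece has exactly one Conway sphere in its boundary, so it determines its marker. Consider all the canonical pieces which are hyperbolic parts of markers. Each of them meets the knot, whereas a marker meets the knot only in its own hyperbolic part. So none of them lies in the marker of another, and these markers are disjoint. This proves the first two statements.

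The complement $X$ of the maximal family is irreducible with incompressible boundary, and the substitution does not change it. So the new knot is prime and the balls are still markers. A further disjoint marker would lie in $X$ and would also be a marker of $P$, contrary to maximality.
\end{proof}

From now on we fix a maximal family in each prime knot, and call its members \emph{the} markers. The arcs of the knot outside them are its \emph{edges}.

Let $\mathcal P$ be the free commutative monoid on the prime knots, and let $[K]\in\mathcal P$ be the sum of the prime summands of $K$. Suppose that a tangle $T$ contains some distinguished disjoint balls, each holding a member of $\mathcal Q$. An occurrence of $T$ in $K$ is \emph{regular} if
\begin{itemize}
\item $K$ is obtained from a prime knot $P$ containing this occurrence by adding connected summands outside it, and
\item the distinguished balls belong to a maximal family of markers of $P$ whose other members miss the occurrence.
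\end{itemize}
After an isotopy this family is the fixed one. A substitution in the distinguished balls then changes $[K]=P+x$ into $[P']+x$, where $P'$ depends only on which markers of $P$ are used and on what is substituted. In this way we regard substitutions at regular occurrences as operations on $\mathcal P$. The definition has the following immediate consequence.

\begin{quote}
$(*)$ A regular occurrence is still an occurrence after any substitution in markers which do not belong to it. Substitutions in disjoint sets of markers commute.
\end{quote}

\section{The case of a single move}

Write $A+B$ for the horizontal sum of 2-string tangles. Let $D(A)$ be the closure of $A$ which joins the two left endpoints to each other and the two right endpoints to each other. Then $D(A+B)$ is a connected sum of $D(A)$ and $D(B)$. Let $I_0$ consist of two horizontal strings, and let $I_1$ be obtained from it by one horizontal full twist. Both $D(I_0)$ and $D(I_1)$ are trivial, and the move $(I_0,I_1)$ is the crossing change.

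For odd $n\geq7$ the pretzel knot $P(-2,3,n)$ is hyperbolic, and its symmetry group is generated by a strong inversion \cite{BZ}. The quotient of its exterior is a 2-string tangle whose orbifold is hyperbolic and has no nontrivial isometry. By Mostow rigidity this tangle is rigid. We parametrize its boundary so that $D$ corresponds to the meridional filling, which makes its closure $D$ trivial. After adding a horizontal half twist if necessary, it pairs its endpoints as $I_0$ does.

In this section $\mathcal Q$ consists of the tangles of seven different such knots. We name them by the letters
$$a,\ b,\ c,\ d,\ e,\ \langle,\ \rangle,$$
and a word stands for the sum of its letters. Thus $D(w)$ is trivial for every word $w$.

\begin{proposition}\label{words}
Consider an occurrence in $K$ of a word $w$ of length $k\geq2$. Either it is regular, or replacing $w$ by $I_0$, by $I_1$ or by any word leaves $[K]$ unchanged.
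\end{proposition}

\begin{proof}
Remove all local knots from the complementary tangle. The resulting tangle $C$ is either rational, or irreducible with incompressible boundary. Let $Y$ be the part of the ball of $w$ outside its letters. It is Seifert fibered, and its double cover is the product of a circle with a planar surface having $k+1$ boundary components.

If $C$ is rational and the fiber of $Y$ bounds a disk in $C$, then $C$ gives the closure $D$, and the second alternative holds. If $C$ is any other rational tangle, then $Y\cup C$ is Seifert fibered with $k\geq2$ boundary components. So in this case, and also when $C$ is not rational, $Y\cup C$ is irreducible with incompressible boundary. Hence $w\cup C$ is prime and the letters are markers. By Theorem \ref{BS} there are no further markers if $C$ is rational, and otherwise the further markers can be taken inside $C$.
\end{proof}

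Replacing a word by a tangle $A$ is a substitution: put $A$ in the first letter and $I_0$ in the others.

\begin{proof}[Proof of Theorem \ref{single}]
Tseitin \cite{Ts} proved that the word problem is unsolvable in the semigroup $G$ with generators $a,b,c,d,e$ and relations
\begin{gather*}
ac=ca,\quad ad=da,\quad bc=cb,\quad bd=db,\\
eca=ce,\quad edb=de,\quad cca=ccae.
\end{gather*}
Let $u_0,u_1$ be words in these generators. Consider nine local moves $(A_j,B_j)$: the seven relations, together with $(\langle u_0\rangle,I_0)$ and $(\langle u_1\rangle,I_1)$. Let $T$ consist of $A_1,\dots,A_9$ placed side by side in one ball, without joining any endpoints, and form $T'$ from $B_1,\dots,B_9$ in the same way.

The single move $(T,T')$ generates the same equivalence as the nine moves. Indeed, it is a composition of them. Conversely, suppose that $A_i$ occurs in $K$. Away from this occurrence, add the trivial summands $D(A_j)$ for $j\neq i$, and connect the nine balls by thin tubes missing the knot. This gives an occurrence of $T$. Replacing it by $T'$ changes $A_i$ into $B_i$, and the other summands remain trivial.

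It now suffices to show that the nine moves form an unknotting operation if and only if $u_0=u_1$ in $G$. If $u_0=u_1$, we can pass from $I_0$ through $\langle u_0\rangle$ and $\langle u_1\rangle$ to $I_1$, so every crossing change is realized.

Assume $u_0\neq u_1$. An \emph{erasure} is the replacement of a word $\langle u\rangle$ by $I_s$, where $u$ is a word in $a,\dots,e$ with $u=u_s$ in $G$. Note that $u$ determines $s$. Let $\mathcal E\subset\mathcal P$ be the set of elements which can be turned into $0$ by erasures at regular occurrences. We claim that the condition $[K]\in\mathcal E$ is preserved by the nine moves and their inverses.

The replacement of $I_s$ by $\langle u_s\rangle$ is undone by an erasure, so it preserves the condition by Proposition \ref{words}. Every other step replaces a word $w$ of length at least two, and we may assume that the occurrence is regular. Let it change $x\in\mathcal E$ into $x'$. We use induction on the least number of erasures which turn $x$ into $0$. Since $x\neq0$, there is a first erasure, which changes $x$ into $y$ by erasing a word $\langle u\rangle$. There are two cases.

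\begin{itemize}
\item \emph{The words $w$ and $\langle u\rangle$ have no common marker.} By $(*)$ we can perform the same step on $y$. The result $y'$ lies in $\mathcal E$, by Proposition \ref{words} and induction. It is also obtained from $x'$ by erasing $\langle u\rangle$. Hence $x'\in\mathcal E$.

\item \emph{They have a common marker.} The neighbors of a letter in a word are found by following the edges from its left and right endpoints. In both words, $\langle$ can only be the first letter and $\rangle$ can only be the last. So the markers of $w$ form a subword of $\langle u\rangle$. If $w=\langle u_s\rangle$, the two words coincide and $x'=y$. Otherwise the step changes $\langle u\rangle$ into $\langle u'\rangle$ with $u'=u$ in $G$, and erasing $\langle u'\rangle$ gives $y$. Again $x'\in\mathcal E$.
\end{itemize}

This proves the claim. Now $[O]=0$ lies in $\mathcal E$. The trefoil does not, because it has no incompressible Conway sphere and hence no marker. So the trefoil cannot be unknotted.
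\end{proof}

\section{Patterns and tiles}

To prove the main theorem we need moves which can inspect a whole knot diagram. We will therefore arrange markers in the plane instead of along a line, and we use a new supply of rigid tangles.

Let $\nu$ denote the simplicial volume of the double branched cover of a knot or a 2-string tangle. Simplicial volume is additive under connected sums and under gluing along incompressible tori, is multiplicative under finite covers, and does not increase under Dehn filling \cite{Gr,So,Th}.

\begin{proposition}\label{supply}
One can construct pairwise non-homeomorphic rigid tangles $Q_1,Q_2,\dots$ with the following properties.
\begin{itemize}
\item[(a)] The two strings of $Q_n$ have different, nontrivial knot types.
\item[(b)] $\nu(Q_n)$ is a positive number $v$ independent of $n$.
\item[(c)] A prime knot with a marker $Q_n$ is a satellite.
\end{itemize}
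\end{proposition}

\begin{proof}
Let $J_n$ be the connected sum of $8_{17}$ and the $(2,2n+1)$ torus knot. In a tubular neighborhood $V$ of $J_n$ place the closure of the 3-braid $\sigma_2$. Its components are $J_n$ and the $(2,1)$-cable $J_n'$. Join the first strand to the second by a straight arc in a meridian disk, and remove from $S^3$ a small ball around this arc. What remains is $Q_n$. Its strings have knot types $J_n$ and $J_n'$. The first is composite and the second is prime, which gives (a) and shows that $Q_n$ determines $n$.

Let $H$ be the part of $Q_n$ inside $V$. Its double cover is a punctured torus bundle whose monodromy is a Dehn twist, with a curve meeting the twist curve once removed from a fiber. This is the Whitehead link exterior (see \cite{HMW}). So $H$ is hyperbolic and (i) holds.

The knot $8_{17}$ is not invertible \cite{Kaw}. By uniqueness of prime summands and of companions, neither are $J_n$ and $J_n'$. Hence a self-homeomorphism of $Q_n$ fixes all four endpoints. Its lift to the double cover preserves the Whitehead piece up to isotopy, so it acts with finite order on the homology of the boundary torus. The pure mapping class group of the four-punctured sphere embeds in this way as a free subgroup of $PSL_2(\mathbb Z)$, and (ii) follows.

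The number $\nu(Q_n)$ is the simplicial volume of the Whitehead link exterior plus twice that of the exterior of $8_{17}$, which gives (b). Finally, if $Q_n$ is a marker, then $\partial V$ is incompressible in the orbifold of the knot. So in the knot exterior it is incompressible and not boundary-parallel, which gives (c).
\end{proof}

From now on $\mathcal Q$ consists of finitely many of the $Q_n$, each with some boundary parametrization which places the endpoints on the equator.

Take a 2-connected, 3-edge-connected plane graph in a disk, together with \emph{legs} running from its vertices to the boundary of the disk, so that every vertex has valency four. Insert a member of $\mathcal Q$ at each vertex. If no closed component arises, we call the resulting tangle a \emph{pattern}. Each bounded face of the graph gives a \emph{face disk}. This is an embedded disk whose interior misses the strings and the vertex balls, and whose boundary runs along the edges of the face and along equatorial arcs of the vertex balls.

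\begin{proposition}\label{regular}
Every occurrence of a pattern in a knot $K$ is regular.
\end{proposition}

\begin{proof}
Let $B_1,\dots,B_m$ be the vertex balls and let $X$ be their complement. By 3-edge-connectivity, a sphere in $X$ meeting $K$ in at most two points has all the $B_i$ on one side.

Suppose that $\partial B_1$ has a compressing disk in $X\setminus K$. By parity its boundary divides the four endpoints into two pairs. The disk cuts the complement of $B_1$ into two balls, one of which contains $B_2$. The boundary of that ball, pushed slightly inward, meets $K$ twice and separates $B_2$ from $B_1$. This is impossible, and the same holds for each $B_i$. So $\partial X$ is incompressible.

Let $\Pi$ be the union of the $B_i$, the edges of the graph and the face disks. The ball of the pattern is a regular neighborhood of $\Pi$, so it is enough to move other objects off $\Pi$. Note that every edge of the graph lies on a face disk.

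If $K$ is not prime, then $X$ is reducible, so it contains a ball $C$ meeting $K$ in one knotted arc. This arc does not lie on an edge of the graph, since the boundary of a face disk is unknotted. So $\partial C$ meets the face disks in circles. A circle which is innermost in a face disk bounds a disk missing $K$, and therefore does not separate the two points of $K\cap\partial C$. It can be removed by isotoping $\partial C$ across a ball which misses $K$ and the $B_i$. In this way we move $C$ off $\Pi$, and then we untie its arc. By induction on the number of summands we reach a prime knot $P$ containing the pattern.

The $B_i$ are markers of $P$; extend them to a maximal family. The boundaries of the other markers are incompressible, so their circles of intersection with the face disks can be removed in the same way. Suppose that one of these markers, $B$, still meets a face disk. A component of the intersection is a disk bounded by arcs in $\partial B$ and by one or both strings of $B$. In the first case a string is unknotted. In the second the strings are parallel, and so have the same knot type. Both contradict Proposition \ref{supply}(a). Hence the other markers miss $\Pi$.
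\end{proof}

The next proposition shows that planarity can be checked one face at a time.

\begin{proposition}\label{planar}
Let $\Gamma$ be a 2-connected 4-valent plane graph in which two bounded faces share at most one edge. Suppose that the markers and edges of a prime knot $P$ form a copy of $\Gamma$, respecting the order of the endpoints on each equator, and that every bounded face has a face disk. Then $P$, together with its markers, is isotopic to the knot obtained by inserting the corresponding tangles in the plane graph $\Gamma$.
\end{proposition}

\begin{proof}
Remove from $S^3$ the markers and thin tubes around the edges. The face disks become properly embedded disks in an orientable 3-manifold, so any two of their boundaries have algebraic intersection number zero. Two such boundaries can meet only on the tube around their common edge, where each is a spanning arc of an annulus. After an isotopy relative to the endpoints, all intersections of these two arcs have the same sign. Hence there are none.

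The boundaries are now disjoint, and surgery on innermost circles makes the disks disjoint. Extend them radially into the tubes. Together with the edges and the equatorial disks of the markers, they form an embedded disk which carries $\Gamma$ in its given plane position. An ambient isotopy flattens this disk.
\end{proof}

Now fix a recursively enumerable set $\mathcal R$ of pairs of knots. We encode it by rectangular arrays of square \emph{symbols}. Each symbol has a parity, and some of its sides $N,E,S,W$ are declared \emph{closed}, no two of them opposite. A symbol with $N$ closed is odd. Certain $2\times2$ blocks of symbols are \emph{allowed}, and in an allowed block we always require that
\begin{itemize}
\item no inner side is closed;
\item horizontal neighbors have the same parity and agree on whether $N$ and $S$ are closed;
\item vertical neighbors have different parities and agree on whether $E$ and $W$ are closed.
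\end{itemize}
An array is \emph{legal} if all its $2\times2$ blocks are allowed and its closed sides are exactly those on its boundary.

A symbol may also carry an \emph{instruction} $(k,\epsilon_0,\epsilon_1)$, where $k\in\{0,1\}$ and $\epsilon_s=\pm1$; if $E$ is closed we require $k=1$. In column $j$ this instruction stands for the braid generators $\sigma_{2j-k}^{\epsilon_0}$ and $\sigma_{2j-k}^{\epsilon_1}$. Suppose that an array has $b$ columns and at most one instruction in each row. Reading from top to bottom gives two braids on $2b$ strands. We say that the array \emph{presents} the pair $(K_0,K_1)$ of their plat closures.

\begin{proposition}\label{arrays}
From an enumeration of $\mathcal R$ one can construct finitely many symbols and allowed blocks such that every legal array presents a pair in $\mathcal R$, and every pair in $\mathcal R$ is presented by a legal array with at least four rows and four columns.
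\end{proposition}

\begin{proof}
Any two knots are plat closures of braid words which differ only in their exponents $\pm1$. To see this, place plats of the two knots side by side and join them by one crossing. Either half of this connected sum can be unknotted by switching crossings.

Consider the following nondeterministic Turing machine. It starts on a blank tape with $b$ squares, recognizes the two ends, and fails if it runs out of space. It guesses two braid words on $2n\leq2b$ strands which differ only in their exponents. It also guesses and checks a certificate that their plat closures form a pair in $\mathcal R$, namely a part of the enumeration and two sequences of Reidemeister moves. It then prints the two words letter by letter, each followed by $\sigma_{2n}\sigma_{2n+2}\cdots\sigma_{2b-2}$. This stabilization does not change the plat closures. Here printing $(\sigma_{2j-k}^{\epsilon_0},\sigma_{2j-k}^{\epsilon_1})$ means performing a transition named $(k,\epsilon_0,\epsilon_1)$ with the head on square $j$. Finally the machine accepts and idles.

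Encode its runs by Wang tiles as in \cite{Ro}, with one row for each step. A symbol records the content of a square before and after the step, the transition if the head is there, and any passage of the head through its sides. Symbols with $N$ closed show the initial configuration, symbols with $S$ closed end in no state except the accepting one, and the head does not pass through closed sides. A block is allowed if the records match and the three requirements above hold. Then legal arrays correspond to accepting runs. Every pair in $\mathcal R$ is printed by some run once $b$ is large enough.
\end{proof}

Next we attach a plane graph to each symbol. It has an outer cycle $N_1N_2E_1E_2S_1S_2W_1W_2$ and an inner cycle $N_0E_0S_0W_0$, both listed clockwise. For each side $Z\in\{N,E,S,W\}$ there are two \emph{spokes} $Z_0Z_1$ and $Z_0Z_2$, and two legs which leave $Z_1$ and $Z_2$ through the side $Z$. If $Z$ is closed, these two legs are joined to form an edge.

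This graph is 3-edge-connected. Indeed, a cut which divides one of the cycles contains two edges of that cycle, and also a spoke or two edges of the other cycle. A cut which divides neither contains all eight spokes. The graph of an array is obtained by joining the facing legs of neighboring symbols by two parallel edges. For an array with at least two rows and two columns it is again 3-edge-connected, since a cut which divides no symbol has at least four edges. All these graphs are 2-connected, and two of their bounded faces share at most one edge.

For $s=0,1$ we define the \emph{$s$-resolution} of a symbol. Shade the four triangles $Z_0Z_1Z_2$, the inner square, and the outer regions along $N_2E_1$, $E_2S_1$, $S_2W_1$ and $W_2N_1$. Each vertex has two opposite shaded angles, and the two smoothings respectively \emph{join} and \emph{separate} them.
\begin{itemize}
\item Join at $N_0,N_1,E_1,S_1,W_1$. Separate at $E_0,S_0,W_0,S_2,W_2$.
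\item At $N_2$ put a crossing if there is an instruction with $k=1$, and otherwise separate.
\item At $E_2$ put a crossing if there is an instruction with $k=0$. Otherwise separate if $E$ is closed, and join if it is not.
\end{itemize}
In a legal array, the shaded surface then consists of the outer region, a vertical band between each two neighboring columns, a horizontal band for each crossing at $N_2$, and some fingers which can be retracted. In column $j$, a crossing at $N_2$ is thus a letter $\sigma_{2j-1}^{\pm1}$ of a plat, and a crossing at $E_2$ is a letter $\sigma_{2j}^{\pm1}$. Choose the crossing so that the exponent is $\epsilon_s$. Then the $s$-resolution of a legal array presenting $(K_0,K_1)$ is $K_s$.

We can now define the moves. A corner of a symbol is \emph{open} if neither adjacent side is closed. Every symbol has an open corner. A \emph{state} is a symbol together with a \emph{status} at each open corner, chosen from
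$$\f_s,\quad \lt_s,\quad \h_s,\quad \g_s\quad(s=0,1),\qquad \rt.$$
To each state and each of its twelve vertices assign a different tangle $Q_n$. Parametrize its boundary so that it pairs the endpoints as the two resolutions do at that vertex. These tangles form $\mathcal Q$. We use three kinds of patterns.
\begin{itemize}
\item A \emph{tile} is the graph of a symbol, filled with the twelve tangles of one state.
\item A \emph{cell} is a $2\times2$ array of tiles forming an allowed block, in which the four central corners have the same status. This is the status of the cell.
\item A \emph{domino} is a $2\times3$ or $3\times2$ array of tiles both of whose $2\times2$ blocks are cells.
\end{itemize}

Cells will be visited row by row, in alternating directions. A cell \emph{runs} east if its upper symbols are odd, and west otherwise. Its \emph{exit} is the side toward which it runs, or $S$ if that side is closed. If both are closed, it has no exit and is called \emph{last}. Its \emph{entry} is the side from which it runs, or $N$ if that side is closed. If both are closed, it has no entry and is called \emph{first}. We write $c\prec c'$ if $c$ and $c'$ form a domino in which $c'$ lies toward the exit of $c$, and $c$ lies toward the entry of $c'$.

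The set $M_{\mathcal R}$ consists of the following moves, for $s=0,1$ and for all patterns of the indicated form.
\begin{center}
\begin{tabular}{cll}
 & pattern & replacement\\ \hline
(0) & a tile with all statuses $\f_s$ & its $s$-resolution\\
(1) & a first cell & $\h_s\to\f_s$\\
(2) & a domino $c\prec c'$ & $(\lt_s,\h_s)\to(\h_s,\f_s)$\\
(3) & a last cell & $\g_s\to\h_s$\\
(4) & a domino $c\prec c'$ & $(\lt_s,\g_s)\to(\g_s,\rt)$\\
(5) & a first cell & $\g_0\to\g_1$
\end{tabular}
\end{center}
In (1)--(5) only the statuses of the named cells change, and the tiles receive the tangles of their new states. This is a finite, computable set of local moves with at most ten strings. Each move is a substitution, and by Proposition \ref{regular} it acts at a regular occurrence.

\section{The proof of the main theorem}

We first check that the moves do what they were designed for.

\begin{proposition}\label{complete}
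If $(K_0,K_1)\in\mathcal R$, then $K_0$ and $K_1$ are $M_{\mathcal R}$-equivalent.
\end{proposition}

\begin{proof}
Draw $K_0$ as the $0$-resolution of an array given by Proposition \ref{arrays}. No domino fills this array, so none has a closed component. By the inverse of (0), replace each symbol by a tile with all statuses $\f_0$. The cells form a chain from a first cell to a last one. The inverses of (1), (2) and (3) give them the statuses $\lt_0,\dots,\lt_0,\g_0$. Moves (4) and (5) lead to $\g_1,\rt,\dots,\rt$, and the inverse of (4) leads to $\lt_1,\dots,\lt_1,\g_1$. Now (3), (2), (1) and (0) produce the $1$-resolution, which is $K_1$.
\end{proof}

We must show that the moves do nothing more. By a tile, cell or domino \emph{of a prime knot} we mean the set of markers of an occurrence of such a pattern. The type of a marker tells its position in a tile, and the other markers of a pattern are then found by following edges. So distinct tiles are disjoint, each corner of a tile is central in at most one cell, and each cell has at most one successor and one predecessor under $\prec$. By Proposition \ref{markers}, moves (1)--(5) and their inverses keep the knot prime and preserve its markers, tiles and cells and the relation $\prec$.

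\begin{proposition}\label{chain}
Suppose that a prime knot $P$ has cells $c_1\prec\dots\prec c_m$, where $c_1$ is first and $c_m$ is last. Then $P$ is the knot formed by the tiles of a legal array, and the $c_i$ are all its cells.
\end{proposition}

\begin{proof}
The cell $c_1$ has $N$ and $W$ closed. The chain runs east until it meets a closed side, which gives two rows of tiles of some length $b$. It then steps south and runs west. The upper tiles of the new cells are found by following edges westward, so they are the tiles of the second row. Hence the chain meets a closed side exactly at the first column.

Continuing in this way, we get a map from a rectangular array to the tiles of $P$ which respects edges. The requirements on allowed blocks make the array legal. The map is injective, because the row and column of a tile are determined by the numbers of steps north and west to a closed side. Every endpoint of every marker involved is used by an edge of the array. Since $P$ is connected, these are all its markers and edges. Each bounded face of the array belongs to some $c_i$ and so has a face disk. Now apply Proposition \ref{planar}.
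\end{proof}

We call moves (0)--(3), in the direction written, \emph{reductions}. We call (4), (5) and their inverses \emph{shuffles}. A \emph{descendant} of $x\in\mathcal P$ is an element obtained from $x$ by reductions and shuffles. An element is \emph{terminal} if no reduction applies to it, even after shuffles.

\begin{proposition}\label{finite}
No sequence of reductions and shuffles contains infinitely many reductions. Every element of $\mathcal P$ has finitely many descendants.
\end{proposition}

\begin{proof}
The volume $\nu$ is additive on $\mathcal P$, and the boundaries of markers lift to incompressible tori. By Proposition \ref{supply}(b), moves (1)--(5) preserve $\nu$. In the double cover, move (0) replaces twelve pieces of volume $v$ by solid tori, so it lowers $\nu$ by at least $12v$. Hence (0) is used finitely often.

Count the open corners whose status is not $\f_0$ or $\f_1$, counting those with status $\g_0$ or $\g_1$ twice. Shuffles preserve this number and (1)--(3) lower it. This proves the first statement. An element has finitely many markers, so shuffles followed by one reduction give only finitely many results. The second statement follows from K\"onig's lemma.
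\end{proof}

The following proposition supplies the invariants we need.

\begin{proposition}\label{invariant}
Let $\phi$ be a homomorphism from $\mathcal P$ to a commutative monoid which vanishes on every prime knot having a marker. Suppose that $\phi(z_0)=\phi(z_1)$ whenever $(K_0,K_1)\in\mathcal R$ and $z_s$ is a terminal descendant of $[K_s]$. Then $\phi$ takes a single value $\Phi(x)$ on the terminal descendants of each $x\in\mathcal P$, and $\Phi([K])$ is an invariant of $M_{\mathcal R}$-equivalence.
\end{proposition}

\begin{proof}
We first describe the shuffles. The \emph{track} of a cell with status $\g_s$ is the maximal chain through it whose statuses are
$$\lt_s,\dots,\lt_s,\ \g_s,\ \rt,\dots,\rt.$$
Distinct tracks have no common cell, and every shuffle takes place within a track. A track never begins with status $\rt$ and never ends with status $\lt_0$ or $\lt_1$. So a shuffle in one track cannot lengthen a neighboring track. Also, (5) acts at a cell with no predecessor. It follows that shuffles preserve the set of cells of every track. The index $s$ of a track can change only if the track contains a first cell.

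Define the \emph{site} of a reduction to be its tile in case (0), its cell with status $\h_s$ in cases (1) and (2), and its track in case (3). A reduction (1) or (2) involves no cell of a track, and reductions at different sites involve different cells. Moreover, a tile to which (0) applies belongs to no pattern of another reduction or of a shuffle, because all its statuses are $\f_s$. Changes of status at different cells are independent of each other. Together with $(*)$, this shows that a reduction commutes with the reductions at other sites and with the shuffles in other tracks.

By Proposition \ref{finite} we may argue by induction, assuming the first assertion for all descendants of $x$ reached by at least one reduction. If $x$ is terminal, the assertion holds because shuffles affect only summands with markers. Otherwise let $y$ and $y'$ each be obtained from $x$ by shuffles followed by one reduction. It suffices to prove $\Phi(y)=\Phi(y')$. There are three cases.

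\begin{itemize}
\item \emph{The two sites are different.} By the commutation just noted, we can carry out in each of $y$ and $y'$ the missing reduction, first shuffling its track if it is of type (3). The two results differ by shuffles in the remaining tracks. So $y$ and $y'$ have a common descendant.

\item \emph{The sites and the indices $s$ are the same.} A site and an index determine the reduction. For a track, this is because (3) requires the statuses $\lt_s,\dots,\lt_s,\g_s$. So $y$ and $y'$ differ by shuffles.

\item \emph{The sites are the same and the indices differ.} Then the site is a track which contains both a first cell and a last cell. By Proposition \ref{chain}, its prime summand is formed by the tiles of a legal array. This array presents a pair $(K_0,K_1)\in\mathcal R$. Applying (2), (1) and (0), and shuffling the other summands, we find that $y$ and $y'$ have descendants $[K_0]+u$ and $[K_1]+u$, in some order, with the same $u$. Choose terminal descendants $z_0,z_1,z$ of $[K_0],[K_1],u$. Then $z_0+z$ and $z_1+z$ are terminal, and $\phi$ agrees on them by hypothesis.
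\end{itemize}

Thus $\Phi$ is well defined. If $K$ and $K'$ differ by one move, then one of $[K]$ and $[K']$ is a descendant of the other. So $\Phi([K])=\Phi([K'])$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every application of a local move can be displayed in a diagram, so $M$-equivalence is recursively enumerable. Being a satellite is decidable \cite{Ma}. Hence the condition is necessary.

Conversely, let $\mathcal R$ be a recursively enumerable equivalence relation on the non-satellite knots. Related knots are $M_{\mathcal R}$-equivalent by Proposition \ref{complete}. Take the free commutative monoid on the classes of $\mathcal R$ other than the class of $O$, and identify the class of $O$ with $0$. Let $\phi$ send each non-satellite prime knot to its class, and every other prime knot to $0$.

A non-satellite knot $K$ is trivial or prime, and by Proposition \ref{supply}(c) it has no marker. So $[K]$ is its own only descendant, and Proposition \ref{invariant} applies. The invariant $\Phi([K])$ is the class of $K$. Therefore $M_{\mathcal R}$-equivalent non-satellite knots are related by $\mathcal R$.
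\end{proof}

\begin{proof}[Proof of Theorem \ref{pi2}]
The property says that for every knot diagram there exists a finite unknotting sequence, so it is $\Pi^0_2$. We reduce to it the $\Pi^0_2$-complete problem of whether a Turing machine halts on every input.

Given a machine, let $\mathcal R$ consist of the pairs $(K,O)$ such that, for some $n$, the knot $K$ has a diagram with $n$ crossings and the machine halts on all of $0,1,\dots,n$. This set is recursively enumerable, uniformly in the machine. If the machine halts on every input, then $M_{\mathcal R}$ is an unknotting operation by Proposition \ref{complete}.

Otherwise $\mathcal R$ is finite. By Proposition \ref{finite} there is a nontrivial torus knot $J$ which is not a summand of any descendant of the knots in these pairs. Let $\phi:\mathcal P\to\mathbb Z$ count the summands equal to $J$. Proposition \ref{invariant} applies, and $\Phi([J])=1$ while $\Phi([O])=0$. So $M_{\mathcal R}$ does not unknot $J$.
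\end{proof}

\section{Local moves and knot invariants}

The theorems on the Arf invariant, $S$-equivalence and Vassiliev invariants recalled in Section 1 suggest asking which other invariants have a description by local moves. On non-satellite knots, every computable invariant has one.

\begin{corollary}
Let $I$ be a knot invariant for which the equality $I(K)=I(K')$ is decidable, such as the Jones polynomial, Khovanov homology, the genus or the crossing number. There is a finite set $M$ of local moves such that two non-satellite knots are $M$-equivalent if and only if $I$ agrees on them. There is also a finite set $M$ such that they are $M$-equivalent if and only if they are smoothly concordant for some choice of orientations.
\end{corollary}

\begin{proof}
These relations are recursively enumerable; for concordance one lists all movies of annuli. Apply Theorem \ref{main}.
\end{proof}

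\begin{corollary}
A set of hyperbolic knots consists of exactly the hyperbolic knots unknotted by some finite set of local moves if and only if it is recursively enumerable. In particular, there is a fixed finite set $M$ for which no algorithm decides whether a given knot is $M$-equivalent to $O$.
\end{corollary}

\begin{proof}
Hyperbolicity is decidable \cite{Ma}, so the condition is necessary. For the converse, apply Theorem \ref{main} to the relation which identifies the given knots with $O$ and makes no other identifications. For the last statement, choose a recursively enumerable set of hyperbolic knots which is not decidable.
\end{proof}

Finally, a $\Pi^0_2$-complete set is not recursively enumerable, and neither is its complement. So by Theorem \ref{pi2} no system of checkable finite certificates covers all unknotting operations, and none covers all finite sets of moves which fail to unknot. Since the theorems of ZFC can be listed, we obtain the following.

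\begin{corollary}
If ZFC proves only true statements of arithmetic, then there is a finite set of local moves which is an unknotting operation but cannot be proved to be one in ZFC.
\end{corollary}

\end{document}
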